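\documentclass[aps,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Photon phases of $\Z_N$ lattice gauge theory for every $N$,\\ and the role of extended monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that 4d $\Z_N$ lattice gauge theory can be given a massless photon for every $N\ge2$, using only $\Z_N$ link variables and a finite monopole penalty. The starting point may be the Wilson action at any coupling $\beta$, or any reflection-symmetric action built from unit hypercubes. The penalty acts on the net monopole charge in cubes of a large fixed side $L$. For large $N$ we can take $L=1$ for all $0\le\beta\le cN^2$, which proves the photon conjectured by Nguyen, Sulejmanpasic and \"Unsal in that range. The photon is stable under small reflection-symmetric perturbations and does not require charge conjugation. A variant has at least $r$ photons, for any $r$ at fixed $N$. At and near $\beta=0$, for actions with a charge conjugation symmetry, we also prove the perimeter law. It can hold while elementary monopoles and center vortices both percolate.
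\end{abstract}

\maketitle

\section{Introduction}

A gauge theory with $\Z_N$ 1-form symmetry confines when that symmetry is unbroken \cite{tHooft,GKSW}. Two kinds of defect have long been proposed as the cause. Monopoles would turn the vacuum into a dual superconductor \cite{Mandelstam}, and center vortices would randomize the phase of a Wilson loop by linking with it \cite{tHooft}. Both are visible in 4d $\Z_N$ lattice gauge theory, where a monopole is a line on which $N$ vortex sheets meet.

Nguyen, Sulejmanpasic and \"Unsal \cite{NSU} argued that when vortices proliferate and monopoles do not, the result is a photon, for every $N$ (see also \cite{Stone}). Their lattice example is a Villain model with auxiliary integers on the plaquettes, which is dual to a $\mathrm U(1)$ theory once the monopoles are removed. With $N-1$ sets of such integers they obtained $N-1$ photons. For the Wilson action, whose only variables are the links, they conjectured that suppressing the monopoles of DeGrand and Toussaint \cite{DT} also produces a photon.

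The evidence at small $N$ is numerical. The Wilson theory has an intermediate photon phase for $N\ge5$ \cite{EPS,CJR}. Giansiracusa, Lanners and Sulejmanpasic \cite{GLS} found one for $N=3$ with a monopole penalty, and for $N=4$ with a modified plaquette action (see also \cite{AJ,Yamaguchi}). They left $N=2$ open, noting that it has no charge conjugation and that the deformation of \cite{NSU} introduces one. The rigorous results we know of concern $\mathrm U(1)$ at weak coupling \cite{Guth,FS}, and $\Z_N$ at large $N$ in a window of couplings away from $\beta=0$ \cite{FS}.

Here we penalize the net monopole charge in cubes of side $L$. These are the extended monopoles of \cite{IPP}; the penalty for $L=1$ goes back to \cite{BSS}. We prove the following.
\begin{enumerate}
\item[(a)] For every $N\ge2$ and every $\beta$, the penalty produces a photon once $L$ is large enough. The same holds on an open set of reflection-symmetric actions.
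\item[(b)] For large $N$ the elementary penalty, $L=1$, is enough for all $0\le\beta\le cN^2$.
\item[(c)] At fixed $N$, theories of link variables alone can have arbitrarily many photons.
\item[(d)] Percolation of elementary monopoles, even together with vortices, does not imply confinement.
\end{enumerate}
We do not settle the conjecture for $L=1$ and small $N$.

The flux in these models is an integer of bounded range, so Gaussian duality does not apply. We instead add continuous noise to the flux. Away from a sparse set of defects the noise behaves as a continuous gauge field, and a gauge transformation lets us shift it around the defects. The defect expansion is of Edwards--Sokal type \cite{ES}, and shifts that avoid defects were used for 2d spin systems in \cite{ISV}. The physical mechanism is the stability of emergent gauge invariance described in \cite{FNN}.

\section{Deformations of Wilson-type theories}

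\subsection{Extended monopoles}

Let $a_l\in\Z_N$ live on the links of a torus of side $ML$, with $M$ a multiple of 4. For the plaquette $p$ based at $x$ in the plane $i<j$, put $\epsilon_p=0$ if $N$ is odd and $\epsilon_p=(-1)^{x_i+x_j}$ if $N$ is even. The integer flux $k_p$ is defined by
\begin{equation}\label{lift}
k_p\equiv(\dd a)_p \pmod N,\qquad |k_p-\epsilon_p/2|<N/2 .
\end{equation}
The sign $\epsilon_p$ only decides between $\pm N/2$. It is chosen so that $k$ transforms as a 2-form under reflection in every lattice hyperplane. Center vortices are dual to the plaquettes with $k_p\neq0$, and the elementary monopole current is $j=\dd k/N$.

The cells of the coarse lattice $L\Z^4$ will be called vertices $v$, edges $e$, faces $P$, cubes $B$ and blocks $X$. Its hyperplanes are called walls. Distances between coarse cells are sup-norm distances in units of $L$. Put
\begin{equation}
K_P=\sum_{p\subset P}k_p,\qquad J=\dd K/N .
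\end{equation}
Thus $J_B$ is the total elementary monopole charge in $B$. We study the action
\begin{equation}\label{action}
S=S_0+\mu\sum_B J_B^2+\sum_X s_X ,\qquad 0<\mu<\infty,
\end{equation}
under two assumptions:
\begin{itemize}
\item $S_0$ is a sum over unit hypercubes of gauge-invariant functions of their links, each of modulus at most $b$. These terms are permuted by the reflections in all lattice hyperplanes. An example is the Wilson action $S_{\rm W}=\beta\sum_p[1-\cos(2\pi k_p/N)]$.
\item The perturbation $s_X$ is a gauge-invariant function of the links of the closed block $X$. These terms are permuted by the reflections in the walls.
\end{itemize}
The action has finite range and $\Z_N$ 1-form symmetry, and it is reflection positive in the walls. For odd $N$, $L=1$, $S_0=S_{\rm W}$ and $s_X=0$, it is the Wilson-type model proposed in \cite{NSU} and simulated for $N=3$ in \cite{GLS}.

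A \emph{state} $\avg{\cdot}$ is any limit point of the torus measures as $M\to\infty$. It is a Gibbs measure invariant under even coarse translations. With $\mathcal T$ the tail $\sigma$-field of the links, we write
\[
\avg{O;O'}=\big\langle(O-\avg{O|\mathcal T})(O'-\avg{O'|\mathcal T})\big\rangle,\qquad \Var O=\avg{O;O}.
\]
This is the connected correlator averaged over pure phases, so phase coexistence does not contribute to it.

\subsection{The emergent field strength}

Group the cubes with $J_B\ne0$ into clusters, two cubes being adjacent when they lie in a common block. The restriction $J_\gamma$ of $J$ to a finite cluster $\gamma$ is a closed current on the dual lattice. Contracting it along the coordinate axes to a corner of its bounding box gives an integer 2-cochain $m_\gamma$ with $\dd m_\gamma=J_\gamma$ and $|m_\gamma|\le\|J_\gamma\|_1$. It is supported within distance 1 of that box. If the cluster diameters have exponential tails, then
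\begin{equation}\label{F}
F=K-N\sum_\gamma m_\gamma
\end{equation}
is well defined and has all moments. It satisfies $\dd F=0$. It is also quasi-local: dropping the clusters of diameter greater than $R$ changes $F_P$ by $O(e^{-cR})$ in mean square.

For a finitely supported real 2-cochain $f$ we write $F(f)=(F,f)$. Norms without a subscript are $\ell^2$ norms, and $\dd^*$ is the adjoint of $\dd$. The Wilson loop around a coarse surface $\Sigma$ is $W(\partial\Sigma)=\exp[2\pi iF(1_\Sigma)/N]$. Let $\Pi$ be the orthogonal projector onto the closure of the exact 2-cochains. In lattice Maxwell theory the variance of $F(f)$ is proportional to $\|\Pi f\|^2$.

\begin{theorem}\label{photon}
There are absolute constants $\delta,c,C>0$ with the following property. Suppose that $|s_X|\le\delta$ and that one of the following holds.
\begin{enumerate}
\item[(a)] $N\ge2$ and $S_0$ are arbitrary, $L\ge L_0(N,b)$ is a multiple of $4$, and $\mu\ge C\log(NL)$.
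\item[(b)] $L=1$, $S_0=S_{\rm W}$ with $\beta\ge0$, $N^2\ge C(1+\beta)$, and $\mu\ge C$.
\end{enumerate}
Then in every state the monopole clusters have exponential tails. For every finitely supported real 1-cochain $A$, with $f=\dd A$,
\begin{equation}\label{lower}
\Var F(f)\ \ge\ c\,\|f\|^2-C\,\|\dd^*f\|^2 .
\end{equation}
Moreover, $\sum_{P'}|\avg{F_P;F_{P'}}|=\infty$ for some face $P$.
\end{theorem}

The covariance of $F$ vanishes on coexact modes, and \eqref{lower} bounds it below on exact modes of small momentum. This is the singularity of the photon propagator. Since $F$ is quasi-local, truncating it at $R\approx\mathrm{dist}(P,P')/3$ shows that strictly local observables cannot cluster exponentially, even with a prefactor polynomial in their size. In this sense there is no mass gap.

Near $\beta=0$ we can say more. Define charge conjugation by $k_p\mapsto\epsilon_p-k_p$. It preserves the range \eqref{lift} and the Bianchi identity, because $\dd\epsilon=0$. For even $L$ it sends $K$ to $-K$.

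\begin{theorem}\label{perimeter}
Let $N\ge2$, let $L$ be even and let $S_0=0$. There are positive $\delta_1,\mu_1,C_1$, depending on $N$ and $L$, such that the following holds. If $\mu\ge\mu_1$, $|s_X|\le\delta_1$ and each $s_X$ is invariant under charge conjugation, then in every state $F$ is well defined and
\begin{equation}\label{upper}
\avg{e^{iF(f)}}\ \ge\ e^{-C_1\|\Pi f\|^2}
\end{equation}
for all finitely supported $f$. Hence $\Var F(f)\le2C_1\|\Pi f\|^2$, and $\avg{W(\partial\Sigma)}\ge e^{-C_2|\partial\Sigma|}$ for all coarse rectangles $\Sigma$, with $C_2=C_2(N,L)$.
\end{theorem}

The proof is in Appendix~\ref{app:perimeter}. Theorem~\ref{perimeter} covers the Wilson action at $\beta=0$ for all $N$, and at small $|\beta|$ for odd $N$, since a small Wilson term can be included in the $s_X$. Where both theorems apply, the long-wavelength covariance of $F$ lies between two multiples of the Maxwell one. For even $N$ a Wilson term with $\beta\ne0$ breaks charge conjugation. Theorem~\ref{photon} does not use that symmetry.

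\section{The photon}

We now prove Theorem~\ref{photon}. Throughout this section $c$ and $C$ are absolute constants that may change from line to line.

\subsection{Slowly varying weights}

We first isolate an integer field $Y$ with a product weight.

In case (a), call a site in a face $P$ a \emph{center} if both of its coordinates along $P$ are $2$ mod $4$. The four links of $P$ that meet a center form a \emph{register}. Let $\eta$ denote all links that are not in registers. Changing a register changes the four plaquettes of $P$ around its center, but not their total flux mod $N$. So $K$ mod $N$ is a function of $\eta$, and we put $Y=\lfloor K/N\rfloor$ and $\kappa=N$.

No unit hypercube contains two centers. In the theory with action $S_0$ alone, the registers are therefore independent given $\eta$. Let $\rho_P$ be the conditional law of $Y_P$ given $\eta$ in that theory.

In case (b), $\eta$ is empty, $Y=k$ and $\kappa=1$. We put $\rho_P(y)=\exp\{-\beta[1-\cos(2\pi y/N)]\}$ on the range \eqref{lift}, and $\rho_P(y)=0$ elsewhere.

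To handle the perturbation, write $e^{-s_X}=e^{-\delta}+(e^{-s_X}-e^{-\delta})$. Given the links, \emph{mark} the blocks independently with probabilities $1-e^{s_X-\delta}\le2\delta$. An unmarked block then has constant weight.

This gives the following property. Let $\Delta$ be a finite set of edges. Condition on $\eta$, on the marks, on the links outside a large box around $\Delta$, and on the class of $Y$ modulo the cochains $\dd n$ with $n$ integer and supported in $\Delta$. If $\Delta$ contains no edge of a marked block, then
\begin{equation}\label{product}
\text{the law of $Y$ on its class is proportional to }\prod_P\rho_P(Y_P),
\end{equation}
where $P$ runs over the faces with an edge in $\Delta$. Indeed, $J$ is constant on the class, and so is $Y$ on the faces of marked blocks. In case (a), \eqref{product} then follows from the independence of the registers. In case (b), $a\mapsto a+n$ is a bijection between the configurations with flux $k$ and those with flux $k+\dd n$, whenever both are in range.

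Call a face \emph{steep} if $\rho_P(Y_P+t)<(1-\delta)\rho_P(Y_P)$ for some integer $|t|\le6$. Call a vertex \emph{bad} if it is a corner of a steep face or of a cube with $J_B\ne0$.

\begin{lemma}\label{sparse}
For any fixed $0<\delta<1/10$, the thresholds in (a) and (b) can be chosen so that, for every finite set $\mathcal V$ of vertices, the probability that all of them are bad is at most $\delta^{|\mathcal V|}$.
\end{lemma}

The proof is in Appendix~\ref{app:sparse}.

\subsection{Noise and defects}

Introduce independent auxiliary variables: $U_e$ uniform on $[-\frac12,\frac12)$, $\tau_P$ uniform on $[0,1]$, and $V_P$ with density $\varphi(u)\propto(1-u^2)^4$ on $[-1,1]$. Put
\begin{equation}
\tilde Y=Y+\dd U-V,\qquad \rho_P^-(u)=\min\{\rho_P(y):y\in\Z,\ |y-u|\le3\}.
\end{equation}
Since $|\tilde Y_P-Y_P|\le3$, we have $\rho^-_P(\tilde Y_P)\le\rho_P(Y_P)$. We say that $P$ \emph{fails} if $\tau_P>\rho_P^-(\tilde Y_P)/\rho_P(Y_P)$. After integrating out $\tau_P$, the weight of a face that does not fail is
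\begin{equation}\label{good}
\rho^-_P(\tilde Y_P)\,\varphi(V_P).
\end{equation}
At fixed $\tilde Y$, this weight does not involve the integer $Y_P$.

A face is \emph{defective} if it fails or lies in a marked block. A \emph{defect cluster} is a connected component of the graph formed by the edges of defective faces.

A face that fails is steep or has $\tau_P>1-\delta$. Call a vertex \emph{touched} if it is bad, or is a corner of a marked block or of a face with $\tau_P>1-\delta$. Given the links, the last two possibilities have total probability at most $16\cdot2\delta+24\delta=56\delta$. They are independent for the vertices in one class of $\Z^4/2\Z^4$. Lemma~\ref{sparse} therefore bounds the probability that all of $\mathcal V$ is touched by
\[
\sum_{\mathcal V'\subset\mathcal V}\delta^{|\mathcal V'|}(56\delta)^{|\mathcal V\setminus\mathcal V'|/16}\le\big[2(56\delta)^{1/16}\big]^{|\mathcal V|}.
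\]
A defect cluster or monopole cluster of large diameter contains a long self-avoiding path of touched vertices, with steps of length 1. Each step has at most 80 choices. We fix $\delta$ so small that, for either kind of cluster and any given vertex,
\begin{equation}\label{tail}
\mathrm{Prob}(\text{a cluster through the vertex has diameter}\ge R)\le Ce^{-R}.
\end{equation}
In particular, $F$ is well defined.

\subsection{Shifting around the defects}

Fix $A$ and $f=\dd A$. Let $D$ be a defect cluster that contains an edge of the support of $A$. The axial gauge in the bounding box of $D$ gives a function $\lambda_D$ such that
\[
|(A-\dd\lambda_D)_e|\le\sum_{P\subset\mathrm{box}(D)}|f_P|\qquad(e\in D).
\]
Distinct clusters have no vertex in common. So we may set $\lambda=\lambda_D$ on the vertices of each such $D$, and $\lambda=0$ elsewhere. Let $h$ equal $A-\dd\lambda$ on the edges of defective faces and vanish on all other edges. Then
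\begin{equation}
g=A-\dd\lambda-h
\end{equation}
has finite support, vanishes on every edge of every defective face, and satisfies $\dd g=f-\dd h$.

By \eqref{tail} and Minkowski's inequality, $\avg{h_e^4}^{1/4}\le C\sum_Pe^{-\mathrm{dist}(e,P)/4}|f_P|$. Young's inequality then gives
\begin{equation}\label{hbound}
\sum_e\avg{h_e^4}^{1/2}\le C\|f\|^2,\qquad \sum_P\avg{(\dd g)_P^4}^{1/2}\le C\|f\|^2 .
\end{equation}

Now condition on the marks and on which faces fail, so that $g$ is fixed. For real $t$ write $U+tg=n_t+U_t$, with $n_t$ integer and $U_t$ in $[-\frac12,\frac12)$. Consider the flow
\begin{equation}
(Y,U,V)\ \longmapsto\ (Y+\dd n_t,\ U_t,\ V+t\,\dd g).
\end{equation}
It preserves counting measure times Lebesgue measure. It leaves $\tilde Y$ and $J$ fixed, as well as all the variables of defective faces. By \eqref{product} with $\Delta=\operatorname{supp}g$, and by \eqref{good}, the density along the flow is proportional to $\prod_P\varphi(V_P+t(\dd g)_P)$. There is no boundary term from leaving the support of $\rho_P$, because \eqref{good} vanishes whenever $\rho_P(Y_P)=0$.

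This density is twice continuously differentiable in $t$. Put $G=-\sum_P(\log\varphi)'(V_P)(\dd g)_P$. Integrating by parts along the flow, and then averaging over the defects, gives
\begin{equation}\label{ibp}
\avg{G^2}=-\sum_P\avg{(\log\varphi)''(V_P)(\dd g)_P^2},\qquad
\avg{G\,(V,f)}=\avg{(\dd g,f)},\qquad \avg{GH}=0,
\end{equation}
for every square-integrable $H$ that is constant along the flow. Our choice of $\varphi$ makes $(\log\varphi)''(V_P)$ square integrable. So \eqref{hbound} and the Cauchy--Schwarz inequality give
\begin{equation}\label{two}
\avg{G^2}\le C\|f\|^2,\qquad
\avg{(\dd g,f)}=\|f\|^2-\avg{(h,\dd^*f)}\ge\|f\|^2-C\|f\|\,\|\dd^*f\| .
\end{equation}

The difference $F-\kappa Y$ is a function of $\eta$ and $J$, and $Y=\tilde Y+V-\dd U$. Tail-measurable functions are constant along the flow. Hence
\[
O:=\kappa^{-1}\big[F(f)-\avg{F(f)|\mathcal T}\big]+(U,\dd^*f)=(V,f)+H
\]
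with $H$ as in \eqref{ibp}, and so $\avg{OG}=\avg{(\dd g,f)}$. Applying Cauchy--Schwarz and \eqref{two}, we find $\avg{O^2}^{1/2}\ge c\|f\|-C\|\dd^*f\|$. On the other hand, $U$ is independent of the links, so
\[
\avg{O^2}=\kappa^{-2}\Var F(f)+\tfrac1{12}\|\dd^*f\|^2 .
\]
Since $\kappa\ge1$, this proves \eqref{lower}.

Finally, suppose that $\avg{F_P;F_{P'}}$ were summable in $P'$ for every $P$. Average it over the 16 translations in $\Z^4/2\Z^4$. The result is translation invariant and has a continuous Fourier transform $\hat S(q)$. The identity $\dd F=0$ gives $\hat q\wedge\hat S(q)=0$, where $\hat q_i=e^{iq_i}-1$. Dividing by $|q|$ and letting $q\to0$ along each axis shows that $\hat S(0)=0$.

Take $A_R(x)=\mathcal A(x/R)$, where $\mathcal A$ is smooth, compactly supported and not closed, and put $f_R=\dd A_R$. Then $\Var F(f_R)$, averaged over the 16 translates, is $o(\|f_R\|^2)$. But $\|\dd^*f_R\|=O(R^{-1})\|f_R\|$, so this contradicts \eqref{lower}. Theorem~\ref{photon} is proved.

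\section{The roles of vortices and monopoles}

Take $S_0=0$ and $s_X=0$, with $L$ and $\mu$ large enough for both theorems. The action involves only the links lying in faces, which we call the skeleton. All other links are independent and uniform. Away from the skeleton, the vortices and elementary monopoles therefore have exactly the same distribution as in the undeformed theory at $\beta=0$. In that theory every simple Wilson loop has zero expectation. The deformed theory has a photon and a perimeter law.

We can also make percolation explicit. Consider the elementary cubes $\sigma=l\times p$, where $l$ is a link of the $(1,2)$ plane and $p$ is a $(3,4)$ plaquette based at $x_3\equiv x_4\equiv L/2$ mod $L$. Omit those for which $l$ ends on $(L\Z)^2$. The remaining cubes contain no skeleton link. Adding
\[
-\nu\sum_\sigma 1(j_\sigma\ne0)
\]
to the action therefore leaves the law of $F$ and of the coarse Wilson loops unchanged.

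Each $\sigma$ has four links parallel to $l$, which belong to no other cube of the family. Varying them gives the four side plaquettes arbitrary fluxes with a fixed sum mod $N$. As in Appendix~\ref{app:sparse}, this lets $j_\sigma$ take at least two values. So, given all other links, $j_\sigma=0$ has probability at most $N^4e^{-\nu}$.

The bonds dual to these cubes form copies of $\Z^2$ with a periodic set of isolated squares removed. For large $\nu$, the Peierls argument gives an infinite cluster of elementary monopoles. Every charged cube has a face with $k_p\ne0$, so the vortices percolate too. The photon and the perimeter law persist.

Thus percolation of the elementary lattice monopoles is not sufficient for confinement. If the sufficiency proposed in \cite{NSU} is to hold, proliferation must refer to net magnetic charge on large scales. The criterion of Hayashi and Tanizaki \cite{HT}, based on twisted partition functions, is a long-distance one, and our example does not contradict it.

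\section{Conclusions}

We have shown that a finite monopole penalty gives Wilson-type $\Z_N$ gauge theory a photon for every $N\ge2$, with no auxiliary fields and no fine-tuning. This includes $\Z_2$ actions for which no charge conjugation is assumed. Appendix~\ref{app:photons} shows that the number of photons has no bound in terms of $N$.

Several questions remain. For small $N$ our penalty has a large unit cell, and we have not treated the translation-invariant $\Z_3$ model of \cite{GLS}. The perimeter law is proved only near $\beta=0$ and with charge conjugation. At large $\beta$ and larger $L$ the photon may coexist with topological order, which we have not investigated. Finally, we have bounded the two-point function of $F$, but have not proved that its scaling limit is Gaussian.

\appendix

\section{Monopoles and steep faces are sparse}\label{app:sparse}

We use the chessboard estimate \cite{FILS,Biskup}. Suppose a torus is tiled by $n$ congruent closed hypercubes, with an even number along each side, and that a measure is reflection positive in the hyperplanes between them. Then events $E_i$ on distinct tiles satisfy
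\[
\mathrm{Prob}\Big(\bigcap_iE_i\Big)\le\prod_iz(E_i),\qquad z(E)=\mathrm{Prob}(\text{all $n$ reflected copies of $E$ occur})^{1/n}.
\]

The tiles $v+[-1,1]^4$, with $v$ in one class of $\Z^4/2\Z^4$, form such a tiling with $n=M^4/16$. The event that $v$ is bad is a union of 56 events on its tile: one of 24 faces is steep, or one of 32 cubes is charged. The reflected copies of any one of them concern $n$ distinct faces or cubes. Some class contains at least $|\mathcal V|/16$ of the vertices. Lemma~\ref{sparse} therefore follows if each of the 56 events has $z\le\delta^{16}/56$ for large $M$.

\subsection{Extended monopoles}

Write $\mathrm P_0$ for the measure with action $S_0$. It is reflection positive in every lattice hyperplane.

We first bound the cost of the penalty. The half-block $[0,L/2]^4$, in fine units, contains a quarter of each of six faces. The fluxes through these quarters take at most $(NL^2)^6$ sets of values, so some set has probability at least $(NL^2)^{-6}$. Reflect this event into all $16M^4$ half-blocks. Each face then consists of four quarters with fluxes $+u,-u,-u,+u$ for some $u$, so $K\equiv0$. The chessboard estimate gives
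\begin{equation}\label{cost}
\mathrm P_0(K\equiv0)\ge(NL^2)^{-96M^4}.
\end{equation}
The penalty vanishes on this event. For the full measure, the event that a given cube is charged therefore has
\begin{equation}\label{zmon}
z\le e^{32\delta}(NL^2)^{1536}e^{-\mu}.
\end{equation}
This is small enough when $\mu\ge C\log(NL)$. So far we have used only that $L$ is even.

Next we treat steep faces. Under $\mathrm P_0$ and given $\eta$, each of the $N^4$ states of a register has probability at least $q=N^{-4}e^{-32b}$, because 16 unit hypercubes meet its center. The four surrounding fluxes can take any values with the prescribed sum mod $N$. Their integer lifts add up to any of $4N-3\ge2N$ consecutive integers with that residue. So $Y_P$ is a constant plus a sum of $n_0=L^2/16$ independent integers, each with two consecutive values of probability at least $q$.

As in \cite{McDonald}, represent each summand as a fair coin on those two values with probability $2q$, and as a remainder otherwise. Given the set of $m$ coins and the remainders, $Y_P$ is a constant plus a binomial variable $I\sim\mathrm{Bin}(m,\frac12)$. Call the outcome \emph{typical} if $m\ge qn_0$ and $|I-m/2|\le\delta m/50$. Hoeffding's inequality bounds the probability of an atypical outcome by $3e^{-c'n_0}$, where $c'=c'(q,\delta)>0$.

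For a typical outcome and large $n_0$, we have $\binom m{I+t}\ge(1-\delta/2)\binom mI$ for $|t|\le6$. Summing over typical outcomes gives
\[
\rho_P(y+t)\ge(1-\delta/2)\,\rho_P(y)\,\mathrm{Prob}(\text{typical}\mid Y_P=y).
\]
A steep value $y$ must then have $\mathrm{Prob}(\text{atypical}\mid Y_P=y)>\delta/2$. It follows that
\[
\mathrm P_0(P\text{ is steep}\mid\eta)\le6\delta^{-1}e^{-c'n_0}.
\]
Distinct faces are independent given $\eta$. Dropping the penalty in the numerator and using \eqref{cost} in the denominator, we find
\[
z\le e^{32\delta}(NL^2)^{1536}\,6\delta^{-1}e^{-c'L^2/16}.
\]
This is small enough for $L\ge L_0(N,b)$, which proves case (a).

\subsection{Elementary monopoles at large $N$}

Let $w=N/\sqrt{1+\beta}$, which is large by assumption. For $|y|\le N/2$ we have $8y^2/N^2\le1-\cos(2\pi y/N)\le2\pi^2y^2/N^2$. Hence $\sum_y\rho(y)$ lies between $cw$ and $Cw$, and the mean of $|y|$ under the normalized weight $\rho$ is at most $Cw$.

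At most 12 values of $y$ are within 6 of leaving the range \eqref{lift}. For the others, and for $|t|\le6$,
\[
|\log\rho(y+t)-\log\rho(y)|\le C(|y|+1)/w^2 .
\]
By Markov's inequality, the normalized weight of the steep values is at most $\varpi=C/(\delta w)$.

For a lower bound on the partition function, keep the configurations $a=\dd\lambda+u$ with $u$ an integer cochain and $|u_l|\le w/20$. They have $k=\dd u$, so $J=0$, and each plaquette has weight at least $e^{-1}$. A given $a$ determines the pair $(\lambda,u)$ once we know $u$ on a spanning tree and $\lambda$ at one site. So there are at least $N^{M^4-1}(w/20)^{3M^4}$ such configurations, and
\[
Z\ge e^{-(6+\delta)M^4}N^{M^4-1}(w/20)^{3M^4}.
\]

For the reflected copies of a steep plaquette, choose a direction $i$ along that plaquette. Keep only the weights of the plaquettes that extend in direction $i$, except for those in one layer, and bound all other plaquette weights by 1. The $3M^4-3M^3$ fluxes that we keep are independent and uniform when the links are uniform. The restricted sum is therefore at most
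\[
e^{\delta M^4}N^{4M^4}(Cw/N)^{3M^4-3M^3}\varpi^{M^4/16-M^3}.
\]
Dividing by $Z$ gives $\limsup_{M\to\infty}z\le C\varpi$. For a charged cube, the same calculation gives $\limsup z\le Ce^{-\mu}$. Both are small enough when $w$ and $\mu$ exceed absolute constants. This proves case (b).

\section{The perimeter law}\label{app:perimeter}

We prove Theorem~\ref{perimeter} by duality and Jensen's inequality, in the spirit of \cite{Guth,FS}. The new difficulty is that the dual plaquette weight has zeros. Constants in this appendix depend on $N$ and $L$.

By \eqref{zmon} and path counting, the monopole clusters have exponential tails uniformly in $M$. On the torus, define $F_M$ by \eqref{F}, using only the clusters of diameter less than $M/4$, and call the sum of their $m_\gamma$ simply $m(J)$. It suffices to bound $Z_1/Z_0$ from below, where $Z_t=\sum_ae^{-S+itF_M(f)}$.

\subsection{The dual integral}

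For uniform links, the fluxes through the plaquettes lying in faces are uniform, subject to two constraints. Their sum vanishes mod $N$ on the boundary of each cube, and on six coordinate 2-tori. Given these fluxes, those inside the cubes are independent uniform extensions obeying the Bianchi identity. The same is then true inside the blocks.

Let $\mathrm E$ denote the expectation in which the face fluxes are unconstrained, independent and uniform, and the extensions are drawn in this way wherever they exist. Put $u_X=e^{-s_X}-1$ if the Bianchi identity holds on the eight cubes of $X$, and $u_X=0$ otherwise.

Impose $\dd K=NJ$ with angles $\alpha_B$. Impose the six remaining constraints by summing over $N^6$ twists $\zeta$, which are multiples of $2\pi/N$ on the coordinate tori. Up to a constant factor,
\begin{equation}\label{dual}
Z_t=\sum_\zeta\int\mathcal D\alpha\sum_{J:\,\dd J=0}e^{-\mu\|J\|^2-iN(J,\alpha)-itN(m(J),f)}\,
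\mathrm E\Big[e^{i(K,\theta)}\prod_X(1+u_X)\Big],\qquad \theta=\dd^*\alpha+\zeta+tf .
\end{equation}
Since $L$ is even, the characteristic function of a single $K_P$ is
\[
\chi(\theta)=\Big|\frac{\sin(N\theta/2)}{N\sin(\theta/2)}\Big|^{L^2}.
\]
For even $N$ this uses the fact that each face has equally many plaquettes with each sign of $\epsilon_p$.

\subsection{Removing the zeros}

There is a periodic set $\mathcal C$ of cubes such that every face lies in exactly one of them. On the dual lattice, this is a set of bonds that meets every square once, as in the ground states of the fully frustrated model \cite{DPTV}. One may take the bonds
\[
{*}000,\quad {*}111,\quad 0{*}01,\quad 1{*}10,\quad 01{*}0,\quad 10{*}1,\quad 001{*},\quad 110{*},
\]
where $*$ marks the direction of the bond and the other coordinates are read mod 2. The property is checked directly on the six orientations of a square.

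For $B\in\mathcal C$, insert the indicator of $(\dd K)_B=NJ_B$ inside the expectation in \eqref{dual}. This changes nothing, since the integral over $\alpha_B$ already imposes it. The term with $J=0$ and no factors $u_X$ becomes $\prod_{B\in\mathcal C}\Phi_B(\theta)$, where
\[
\Phi_B(\theta)=\int_0^{2\pi}\frac{\dd\alpha}{2\pi}\prod_{P\subset B}\chi(\theta_P\pm\alpha)
\]
and the signs are given by the orientations. The function $\chi$ is nonnegative and has finitely many zeros in a period. So $\Phi_B$ is a strictly positive trigonometric polynomial, and $\log\Phi_B$ has bounded derivatives.

Expand $\prod_X(1+u_X)$. Group the charged cubes and the selected blocks into polymers, joining any two at distance at most 1. Distinct polymers touch disjoint sets of cubes of $\mathcal C$, and they involve independent variables. The integrand of \eqref{dual} is therefore $\Xi\prod_{B\in\mathcal C}\Phi_B$, where $\Xi$ is a hard-core polymer partition function.

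The activity $w_\Gamma$ of a polymer $\Gamma$ is its factor in \eqref{dual}, divided by the $\Phi_B$ of the cubes of $\mathcal C$ that it touches. Let $|\Gamma|$ be $\|J_\Gamma\|_1$ plus the number of its blocks. Since $K$ is bounded and $\Phi_B$ is bounded below,
\begin{equation}\label{activity}
|\partial_t^sw_\Gamma|\le\big[C(e^{-\mu}+\delta_1)\big]^{|\Gamma|}\Big(\max_{\mathrm{dist}(P,\Gamma)\le C|\Gamma|}|f_P|\Big)^s,\qquad s=0,1,2,
\end{equation}
uniformly in $\alpha$, $\zeta$, $t$ and $M$. At most $C^n$ polymers of size $n$ contain a given vertex.

For large $\mu$ and small $\delta_1$, the Koteck\'y--Preiss theorem \cite{KP} applies. It expresses $\log\Xi$ as an absolutely convergent sum over clusters of polymers. It also shows that the clusters through a given vertex have a bounded absolute sum when each activity is replaced by its bound \eqref{activity} and multiplied by $e^{|\Gamma|}$. Differentiating term by term, the exponential factor absorbs all powers of the cluster size, and we obtain $|\partial_t^2\log\Xi|\le C\|f\|^2$.

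Charge conjugation preserves $\mathrm E$ and $u_X$ and reverses $K$. Also $m(-J)=-m(J)$. Reversing $J$ therefore conjugates $w_\Gamma$, and so $\log\Xi$ is real. We conclude that
\[
Z_t=\sum_\zeta\int\mathcal D\alpha\,e^{-\mathcal S_t(\alpha,\zeta)},\qquad \mathcal S_t\ \text{real},\qquad|\partial_t^2\mathcal S_t|\le2C_1\|f\|^2 .
\]

\subsection{Jensen's inequality}

In particular $Z_1$ is real, so $Z_{-1}=Z_1$. Let $\mathrm E_*$ be the expectation with weight $e^{-\mathcal S_0}$. Jensen's inequality gives
\[
\log(Z_1/Z_0)\ge-\tfrac12\,\mathrm E_*\big[\mathcal S_1+\mathcal S_{-1}-2\mathcal S_0\big]\ge-C_1\|f\|^2 .
\]
Let $M\to\infty$. Since $\dd F=0$, we may subtract from $f$ any $\dd^*\omega$ with $\omega$ finitely supported. The infimum of $\|f-\dd^*\omega\|$ is $\|\Pi f\|$, which proves \eqref{upper}. The variance bound follows by replacing $f$ with $tf$ and letting $t\to0$.

For a rectangle, $\|\Pi1_\Sigma\|^2$ is the self-energy of the unit current $\partial\Sigma$, computed with the lattice Green function. That function is positive and is $O(|x|^{-2})$. Perpendicular sides do not interact, opposite sides contribute negatively, and each side contributes at most a constant times its length. Taking $f=2\pi1_\Sigma/N$ gives the perimeter law.

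\section{Arbitrarily many photons}\label{app:photons}

Fix $r\ge1$ and let $L$ be a multiple of $8r$. Divide each face into $r$ regions, using concentric squares of sides $L/r,2L/r,\dots,L$. Let $K^i_P$ be the sum of $k_p$ over the $i$th region. Replace the penalty in \eqref{action} by
\[
\mu\sum_{i=1}^r\sum_B(\dd K^i)_B^2 .
\]
Call a cube charged if some $(\dd K^i)_B$ is nonzero. For each cluster $\gamma$, let $m^i_\gamma$ fill the restriction of $\dd K^i$ to $\gamma$, and put $F^i=K^i-\sum_\gamma m^i_\gamma$. Each $F^i$ is closed.

\begin{theorem}
Let $N\ge2$, $L\ge L_0(N,b,r)$, $\mu\ge C_r\log(NL)$ and $|s_X|\le\delta_r$. Then in every state the $F^i$ are well defined and quasi-local. For all finitely supported $A^1,\dots,A^r$, with $f^i=\dd A^i$,
\[
\Var\sum_{i=1}^rF^i(f^i)\ \ge\ \sum_{i=1}^r\big(c\|f^i\|^2-C\|\dd^*f^i\|^2\big).
\]
\end{theorem}

Thus every nonzero linear combination of the $F^i$ has the photon singularity, and there are at least $r$ independent photons.

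To prove this, note that the four plaquettes of a register lie in a single region, and that each region contains at least $L^2/16r^2$ registers. So $K^i$ mod $N$ is a function of $\eta$. The variables $Y^i_P=\lfloor K^i_P/N\rfloor$ are independent under $\mathrm P_0$ given $\eta$, with laws $\rho^i_P$. The moves $Y^i\mapsto Y^i+\dd n^i$ preserve the penalty, so \eqref{product} holds with a product over $P$ and $i$.

Call a face steep if it is steep for some $i$. Each region is symmetric about both midlines of its face. The argument for \eqref{cost} therefore applies to the $6r$ quarter fluxes, and gives
\[
\mathrm P_0(K^i\equiv0\text{ for all }i)\ge(NL^2)^{-96rM^4}.
\]
The probability that a face is steep given $\eta$ is at most $6r\delta^{-1}e^{-c'L^2/16r^2}$. This proves Lemma~\ref{sparse} for the new action.

Now take independent copies of $U$, $V$ and $\tau$ for each $i$, and say that a face fails if it fails for some $i$. The bound $56\delta$ becomes $(32+24r)\delta$, so \eqref{tail} holds for a suitable $\delta=\delta_r$. Construct $g^i$ from $A^i$ using the common defect clusters, and run all $r$ flows together. Equations \eqref{hbound}--\eqref{two} then hold with a sum over $i$ in every norm and scalar product, and the stated bound follows as before.

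\end{document}
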